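# Exactly when are equilibria of atomic splittable congestion games unique?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harks and Timmermans proved that atomic splittable congestion games on bidirectional flow polymatroids have unique equilibria, and Harks recently extended this to all polymatroids. We prove a uniqueness theorem for general polytopes that contains both results. For set systems our condition is also necessary: a family of set systems guarantees uniqueness if and only if every nonsingular square submatrix of its exchange matrix is sign-nonsingular. The same condition characterizes uniqueness in nonatomic games. When all players share one set system, the condition holds exactly when every exchange involves at most two classes of twin resources. For sets of equal size, this means that the system is a delta-matroid once twins are identified.

## 1. Introduction

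### 1.1 The model

Let $E$ be a finite set of resources. Each of finitely many players $i$ chooses a vector $x_i$ in a nonempty polytope $P_i\subseteq\mathbb R_{\ge0}^E$. The total load is $\bar x=\sum_i x_i$, and player $i$ pays
$$\sum_{e\in E}x_{i,e}\,c_{i,e}(\bar x_e).$$
As in [HT], the player-specific costs $c_{i,e}$ are strictly increasing, convex and differentiable. They are nonnegative unless we say otherwise.

Each player's cost is convex in her own strategy, so a Nash equilibrium exists [Ros]. A profile $x$ is an equilibrium if and only if each $x_i$ minimizes $v\mapsto\mu_i(x)\cdot v$ over $P_i$, where
$$\mu_{i,e}(x)=c_{i,e}(\bar x_e)+x_{i,e}\,c'_{i,e}(\bar x_e).$$
Uniqueness means that all the numbers $x_{i,e}$ are determined.

A player with set system $\mathcal S\subseteq 2^E$ and demand $d>0$ has the strategy polytope $d\cdot\operatorname{conv}\{\chi_A:A\in\mathcal S\}$. Only inclusion-minimal sets are used in equilibrium. We therefore assume that $\mathcal S$ is a *clutter*: it is nonempty and no member contains another.

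Let $\mathcal F$ be a family of clutters on $E$. A *game over $\mathcal F$* has any number of players, each with a clutter from $\mathcal F$, and arbitrary demands and costs. For example, $\mathcal F$ may consist of the path systems of prescribed origin–destination pairs in a network.

A *nonatomic game over $\mathcal F$* has the same data, except that costs need only be nonnegative, continuous and strictly increasing. Its equilibria are defined by replacing $\mu_{i,e}(x)$ with $c_{i,e}(\bar x_e)$.

### 1.2 Previous results

- Harks and Timmermans [HT] proved uniqueness when every $P_i$ is the base polytope of a bidirectional flow polymatroid. They also showed that if there are at least three players and *all* their set systems are non-matroids, then some embedding of these systems into a common resource set admits multiple equilibria.
- Harks [H1] proved uniqueness for **all polymatroid base polytopes**, allowing real-valued costs. To our knowledge this is the strongest previous extension of the theorem of [HT].
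- For two-terminal networks, uniqueness is characterized in terms of nearly parallel networks. This is due to Milchtaich [Mil] for nonatomic games and to Richman and Shimkin [RS] for atomic games.
- For nonatomic games with several prescribed origin–destination pairs, Meunier and Pradeau [MP] settled the case of rings and gave necessary conditions for general networks.

In other directions, Bhaskar, Fleischer, Hoy and Huang [BFHH] treat networks with player-independent costs, and Harks [H2] characterizes the cost classes that guarantee uniqueness on all strategy spaces.

### 1.3 New results

A face $F$ of a polytope is *efficient* if it is the set of minimizers of $v\mapsto p\cdot v$ for some strictly positive $p$. Nonempty faces of efficient faces are efficient. Let $\operatorname{lin}F$ be the linear span of $F-F$. A *circuit* of $F$ is a nonzero vector of $\operatorname{lin}F$ with inclusion-minimal support. Up to scaling there are finitely many circuits.

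Call a square matrix *bad* if it is nonsingular and the Leibniz expansion of its determinant has both a positive and a negative term. A matrix is *strongly sign determined* (SSD) if it has no bad square submatrix. This notion was introduced by Banaji, Donnell and Baigent [BDB] for chemical reaction networks. A set of vectors is SSD if the matrix with these columns is SSD. Rescaling columns by nonzero numbers, or repeating them, does not affect the property.

**Theorem 1 (polytopes).** Suppose that the circuits of the efficient faces of the polytopes $P_i$ together form an SSD set. Then the game has a unique equilibrium. If the circuits of all faces form an SSD set, the same holds for real-valued costs.

Polymatroid base polytopes satisfy both hypotheses, so Theorem 1 contains the uniqueness theorems of [HT] and [H1]. It also covers new classes, including games on arbitrary player-specific delta-matroids (Section 8).

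For set systems, the hypothesis is also necessary, and it can be checked on edges. An *exchange vector* of a clutter $\mathcal S$ is a vector $\chi_A-\chi_B$, where $A\neq B$ are the only two members of minimum weight for some strictly positive weight vector. These are the edge vectors of the efficient edges of $\operatorname{conv}\{\chi_A:A\in\mathcal S\}$. The *exchange matrix* of $\mathcal F$ has the exchange vectors of all its clutters as columns.

**Theorem 2 (arbitrary set systems).** For every family $\mathcal F$ of clutters on $E$, the following are equivalent.

1. Every game over $\mathcal F$ has a unique equilibrium.
2. The exchange matrix of $\mathcal F$ is SSD.
3. In every nonatomic game over $\mathcal F$, all equilibria have the same total load.

If these conditions fail, some game over $\mathcal F$ with at most $|E|$ players and polynomial costs has two equilibria with different total loads.

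Resources $e,f$ are *twins* in $\mathcal S$ if every member contains both or neither of them, or if every member contains exactly one of them. This is an equivalence relation. A *delta-matroid* is a nonempty family $\mathcal D$ with the following property: for $X,Y\in\mathcal D$ and $e\in X\triangle Y$, there is $f\in X\triangle Y$, possibly equal to $e$, with $X\triangle\{e,f\}\in\mathcal D$.

**Theorem 3 (a common set system).** For every clutter $\mathcal S$, the following are equivalent.

1. Every game over $\{\mathcal S\}$ has a unique equilibrium.
2. Every such game with at most three players has a unique equilibrium.
3. The support of every exchange vector meets at most two twin classes.

Suppose that all members of $\mathcal S$ have the same size, and let $R$ contain one resource from each twin class. Then these conditions hold if and only if $\{A\cap R:A\in\mathcal S\}$ is a delta-matroid.

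We also turn the converse in [HT] into an equivalence. Following [HT], clutters $\mathcal S_1,\dots,\mathcal S_n$, one for each player, have the *strong uniqueness property* if equilibria are unique for all demands, all costs, and all injections of their ground sets into a common finite resource set.

**Corollary 4.** Suppose that at least three of the $\mathcal S_i$ have more than one member. Then the strong uniqueness property holds if and only if every $\mathcal S_i$ is the family of bases of a matroid.

Thus one non-matroid player already destroys strong uniqueness. As in [HT], all our necessity statements use player-specific costs. For polytopes that do not come from set systems we claim only sufficiency.

## 2. Conflicts

A vector $u$ *opposes* $z$ if $u_ez_e<0$ for some $e$. Let $U=-U$ be a set of vectors, finite up to scaling. A *conflict of length $r\ge1$* in $U$ consists of $u_1,\dots,u_r\in U$ and $t_1,\dots,t_r>0$ such that every $u_k$ opposes $z=\sum_kt_ku_k$.

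The next lemma is a form of the connection between SSD matrices and nonnegative principal minors found in [BDB]. It is also close to the notion of concordance in [SF].

**Lemma 5.** $U$ is SSD if and only if it has no conflict. A bad submatrix of order $r$ yields a conflict of length at most $r$.

*Proof.* Suppose that $U$ is SSD and has a conflict. Let $M$ have columns $u_1,\dots,u_r$, and choose $e_k$ with $u_{k,e_k}z_{e_k}<0$. Obtain $V$ from $M$ by keeping the entries $(e_k,k)$ and setting all others to zero. Every coordinate of $V^{\mathsf T}Mt=V^{\mathsf T}z$ is negative. Hence
$$(D+V^{\mathsf T}M)t=0$$
for some diagonal matrix $D$ with positive diagonal.

Each minor of $V$ is zero or is one Leibniz term of the corresponding minor of $M$. Since $M$ is SSD, corresponding minors have nonnegative product. By Cauchy–Binet, all principal minors of $V^{\mathsf T}M$ are nonnegative. Thus $\det(D+V^{\mathsf T}M)\ge\det D>0$, a contradiction.

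Conversely, let $N$ be a bad submatrix of order $r$, and choose a Leibniz term whose sign is opposite to that of $\det N$. Permute rows so that this term lies on the diagonal, and rescale columns so that the diagonal entries are $1$. These operations multiply all terms by a common factor, so now $\det N<0$. Therefore $Nt=-\theta t$ for some $\theta>0$ and some real $t\ne0$.

Let $u_1,\dots,u_r$ be the rescaled full columns, and put $z=\sum_kt_ku_k$. In the $k$-th row of $N$, the vector $t_ku_k$ has entry $t_k$ and $z$ has entry $-\theta t_k$. The terms with $t_k\neq0$ therefore give a conflict. ∎

**Lemma 6.** Let $U\subseteq\{0,\pm1\}^E$ and $R\subseteq E$. Suppose that each nonzero row of $U$ equals, up to sign, a row indexed by $R$. If each $u\in U$ has at most two nonzero entries in $R$, then $U$ is SSD.

*Proof.* We may assume $U=-U$. Given a conflict, put $\sigma_e=\operatorname{sign}z_e$ for $e\in R$ and $\sigma_e=0$ otherwise. Each $u_k$ opposes $z$ at some element of $R$. Hence $\sigma\cdot u_k\le0$ for all $k$, while $\sigma\cdot z>0$. This is impossible. ∎

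## 3. Proof of Theorem 1

We use conformal decomposition [Roc]: every vector $v$ in a subspace is a sum of support-minimal nonzero vectors $\gamma$ of that subspace, each satisfying $\gamma_ev_e>0$ whenever $\gamma_e\ne0$.

**Lemma 7.** Let $P$ be a polytope, let $p,q\in\mathbb R^E_{>0}$, and let $x$ and $y$ minimize $p$ and $q$ over $P$, respectively. Let $z\in\mathbb R^E$, and assume for every $e$:

> **(M)** If $x_e\ge y_e$ and $z_e\ge0$, then $p_e\ge q_e$, strictly so if $x_e>y_e$. The same holds with all inequalities reversed.

Then $x-y$ lies in the cone $K$ generated by those circuits of efficient faces of $P$ that oppose $z$. For $p,q$ of arbitrary sign, the same holds with all faces in place of efficient faces.

*Proof.* We can write
$$\log p_e-\log q_e=a_e(x_e-y_e)+b_e,$$
where $a_e>0$, and either $b_e=0$ or $b_ez_e>0$. Indeed, if $z_e=0$, the left side has the sign of $x_e-y_e$, so we can take $b_e=0$. If $z_e>0$, take $a_e$ small when $x_e>y_e$, large when $x_e<y_e$, and arbitrary when $x_e=y_e$. By (M), this gives $b_e\ge0$. The case $z_e<0$ is symmetric.

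For $s\in[0,1]$ define
$$g_e(v,s)=q_e\exp\bigl(a_e(v_e-y_e)+sb_e\bigr).$$
The function $v\mapsto\sum_e g_e(v,s)/a_e$ has gradient $g(v,s)$ and is strongly convex on $P$, uniformly in $s$. Let $v(s)$ be its minimizer over $P$. Since $g(y,0)=q$ and $g(x,1)=p$, we have $v(0)=y$ and $v(1)=x$.

Put $\Delta=v(s)-v(s')$. The two optimality conditions give $\bigl(g(v(s),s)-g(v(s'),s')\bigr)\cdot\Delta\le0$. By strong convexity and the Lipschitz dependence of $g$ on $s$, it follows that $\|\Delta\|^2\le C|s-s'|\,\|\Delta\|$ for a constant $C$. So $v(s)$ and $\pi(s)=g(v(s),s)$ are Lipschitz functions of $s$.

Let $F(s)$ be the face minimizing $\pi(s)$. It is efficient and contains $v(s)$. There are finitely many faces, and a subset of $\mathbb R$ has only countably many isolated points. Hence almost every $s$ has two properties:

- $v$ and $\pi$ are differentiable at $s$;
- $s$ is a limit of other parameters $s'$ with $F(s')=F(s)$.

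At such an $s$, taking difference quotients along these $s'$ shows that $\dot v\in\operatorname{lin}F(s)$ and $\dot\pi\perp\operatorname{lin}F(s)$.

Decompose $\dot v$ conformally into circuits of $F(s)$. Each circuit $\gamma$ in the decomposition satisfies
$$0=\dot\pi\cdot\gamma=\sum_e\pi_ea_e\dot v_e\gamma_e+\sum_e\pi_eb_e\gamma_e .$$
The first sum is positive. So $b_e\gamma_e<0$ for some $e$, and $\gamma$ opposes $z$.

Thus $\dot v(s)\in K$ almost everywhere. The cone $K$ is finitely generated, hence closed and convex, and so $x-y=\int_0^1\dot v(s)\,ds\in K$.

For arbitrary signs, write $p_e-q_e=a_e(x_e-y_e)+b_e$ in the same way and use $g_e(v,s)=q_e+a_e(v_e-y_e)+sb_e$. The argument is unchanged, except that the factors $\pi_e$ disappear and $F(s)$ need not be efficient. ∎

*Proof of Theorem 1.* Let $x,y$ be equilibria and put $z=\bar x-\bar y$. Fix a player $i$, and let $p=\mu_i(x)$ and $q=\mu_i(y)$. On the domain $0\le s\le t$, the function $c_{i,e}(t)+s\,c'_{i,e}(t)$ is increasing in $t$ and strictly increasing in $s$. Hence (M) holds for $x_i$ and $y_i$.

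If costs are nonnegative, then $p,q\ge0$, and a marginal cost vanishes only on a resource that the player does not use. Replace all zero entries of $p$ and $q$ by one number $\varepsilon>0$ smaller than all their positive entries. This preserves the optimality of $x_i$ and $y_i$, and the signs of $p-q$. So we may assume $p,q>0$. For real-valued costs, use the last sentence of Lemma 7 instead.

By Lemma 7, each $x_i-y_i$ is a nonnegative combination of circuits opposing $z$. If $x\ne y$, at least one of these combinations is nonempty. Summing over $i$ gives a conflict, contrary to Lemma 5. ∎

## 4. From a conflict to two equilibria

**Lemma 8.** Suppose that the exchange vectors of $\mathcal F$ have a conflict of length $r$. Then some $r$-player game over $\mathcal F$ with polynomial costs has two equilibria with different total loads. Both can be made nonatomic equilibria as well.

*Proof.* Write $u_k=\chi_{A_k}-\chi_{B_k}$. Give player $k$ the clutter that $u_k$ comes from, and demand $t_k$. Put $x_k=t_k\chi_{A_k}$ and $y_k=t_k\chi_{B_k}$. Then $\bar x-\bar y=z\ne0$.

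We choose costs for each player separately, and drop the index $k$. Choose $p>0$ for which $A$ and $B$ are the only minimum-weight members, and choose $e$ with $u_ez_e<0$. By the symmetry between $(x,A)$ and $(y,B)$, we may assume that $e\in B\setminus A$ and $\bar x_e>\bar y_e$. Fix $\theta\in(\bar y_e,\bar x_e)$ and set
$$c_e(s)=\Lambda p_e-M+s+(s/\theta)^m,\qquad c_h(s)=\Lambda p_h+s\quad(h\ne e),$$
where $m$ is a positive integer. Since $p\cdot u=0$ and $\bar y_e<\theta$,
$$\mu(y)\cdot u=M+O(1),\qquad \mu(x)\cdot u=M-(\bar x_e/\theta)^m+O(1).$$
The error terms do not depend on $\Lambda$ or $M$, and are bounded uniformly in $m$.

Choose $M$ and then $m$ so that $\mu(y)\cdot u>0>\mu(x)\cdot u$. Then choose $\Lambda$ so large that all costs are positive and, at both profiles, every other member has larger marginal cost than $A$ and $B$. Now $A$ minimizes $\mu(x)$ and $B$ minimizes $\mu(y)$. Doing this for all players makes $x$ and $y$ equilibria.

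The same estimates hold with costs in place of marginal costs, so the constants can be chosen to satisfy the nonatomic conditions too. ∎

## 5. The structure of one clutter

This section proves the following.

**Proposition 9.** If the exchange matrix of a clutter $\mathcal S$ has no bad $3\times3$ submatrix, then the support of every exchange vector meets at most two twin classes.

All price vectors in this section are strictly positive. Let $\operatorname{opt}(p)$ be the set of members of minimum $p$-weight. Since $\mathcal S$ is a clutter, each member $C$ is the unique optimum for some price vector: take small prices on $C$ and price $1$ elsewhere.

Let $\mathcal L$ be the finite collection of subspaces spanned by differences of incidence vectors of members. If $F$ is the optimal face for $p$, then $\operatorname{lin}F\in\mathcal L$ and $p\perp\operatorname{lin}F$. For the genericity arguments below, note that a line $p+\mathbb Rd$ meets $L^\perp$ exactly when $p\in L^\perp+\mathbb Rd$. We write $v_T$ for the restriction of $v$ to $T\subseteq E$.

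**Lemma 10.** If $\operatorname{opt}(p)=\{X\}$ and $\operatorname{opt}(q)=\{Y\}$, then $\chi_Y-\chi_X$ is a sum of exchange vectors $w$ with $w\cdot(q-p)\ne0$.

*Proof.* Put $d=q-p$. The subspace $L^\perp+\mathbb Rd$ is proper if $\dim L\ge2$, or if $\dim L=1$ and $d\perp L$. Translate $p$ and $q$ by a common small vector so that $p$ avoids all such subspaces with $L\in\mathcal L$.

Along the segment from $p$ to $q$, the optimal face is now a vertex, except at finitely many points. At each of these it is an edge not orthogonal to $d$, and the optimum passes from one end of that edge to the other. ∎

**Lemma 11.** Let $\operatorname{opt}(p)=\{A,B\}$, $u=\chi_A-\chi_B$ and $\operatorname{opt}(q)=\{C\}$, with $u\cdot q<0$. Suppose that $p$ and $q$ agree outside a set $T$ that meets $A\setminus B$. Then at least one of the following holds:

- (i) $C$ agrees with $A$ on $A\triangle B$;
- (ii) $u=v+w$ for exchange vectors $v,w$ such that $v_T$ is not a scalar multiple of $u_T$.

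*Proof.* Choose $k\in T\cap(A\setminus B)$. Raise the $k$-th coordinate of $q$ to obtain $q'\in u^\perp$. Then $d=q'-p$ is supported on $T$ and orthogonal to $u$.

Consider the spaces $L\in\mathcal L$ that contain $u$. If $\dim L\ge3$, or if $\dim L=2$ and $d\perp L$, then $L^\perp+\mathbb Rd$ is a proper subspace of $u^\perp$. Translate $p,q,q'$ by a common small generic vector of $u^\perp$. This preserves $d$ and the hypotheses. It also ensures that the segment $[p,q']$ misses $L^\perp$ in those two cases, and that $q'\notin L^\perp$ whenever $\dim L\ge2$.

Move the price from $p$ to $q'$. At first the optimal face is an edge with edge vector $u$. The two ends of such an edge stay tied. So the edge remains the optimal face until we reach a point where the optimal face $F$ strictly contains it. By genericity, this point is not $q'$, the face $F$ has dimension two, and $d$ is not orthogonal to $\operatorname{lin}F$.

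A two-dimensional $0/1$-polytope projects injectively onto two coordinates, so it is a triangle or a parallelogram.

- If $F$ is a triangle, its other two sides give $u=v+w$ with $v\cdot d\ne0$. Since $d$ is supported on $T$ and $u\cdot d=0$, statement (ii) holds.
- If $F$ is a parallelogram, the opposite edge becomes the optimal face next. It also has edge vector $u$, and we continue.

There are finitely many such transitions. So unless (ii) holds, $\operatorname{opt}(q')=\{A',B'\}$ with $\chi_{A'}-\chi_{B'}=u$. Since $k\in A'$, the set $A'$ remains optimal when the price of $k$ is lowered. Hence $C=A'$, and (i) holds. ∎

**Lemma 12.** Assume the hypothesis of Proposition 9. Suppose that $e,f$ are not twins, and let $\alpha,\beta\in\{\pm1\}$. Then at most one exchange vector $u$ has $(u_e,u_f)=(\alpha,\beta)$.

*Proof.* Let $U_0$ be the set of these exchange vectors, and assume that it is nonempty. Put
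$$\varphi(v)=\alpha v_e-\beta v_f,\qquad \varphi(X)=\varphi(\chi_X).$$
The function $\varphi$ is not constant on $\mathcal S$. Otherwise, taking $\chi_A-\chi_B\in U_0$, every member would differ from $B$ in both or neither of $e,f$, and they would be twins.

Let $W$ be the set of exchange vectors with $\varphi(w)\ne0$, and let $H$ be the union of their supports. By Lemma 10, $W$ is nonempty, so $H$ contains $e$ or $f$.

*Step 1: all vectors of $U_0$ agree on $H$.* Suppose that $u,v\in U_0$ and $u_g\ne v_g$, where $w_g\ne0$ for some $w\in W$. The submatrix with rows $e,f,g$ and columns $u,v,w$ is
$$\begin{pmatrix}\alpha&\alpha&w_e\\ \beta&\beta&w_f\\ u_g&v_g&w_g\end{pmatrix}.$$
Its determinant is $\pm(u_g-v_g)\varphi(w)\ne0$. Its Leibniz expansion contains both $\alpha\beta w_g$ and $-\alpha\beta w_g$. So it is bad, contrary to the hypothesis.

*Step 2: if $\operatorname{opt}(r)=\{X\}$, $\operatorname{opt}(q)=\{Y\}$ and $r_H=q_H$, then $\varphi(X)=\varphi(Y)$.* Every vector in $W$ is orthogonal to $q-r$, so this follows from Lemma 10.

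*Step 3: every $u\in U_0$ is supported on $H$.* Suppose that $u=\chi_A-\chi_B\in U_0$ is not. Then both $u_H$ and $u_{E\setminus H}$ are nonzero. We can therefore choose $p$ with $\operatorname{opt}(p)=\{A,B\}$ and $u_H\cdot p_H\ne0$.

Negating $\alpha,\beta,u$ and interchanging $A,B$ leaves $W$ and $H$ unchanged, so we may assume $u_H\cdot p_H>0$. Then $H$ meets $A\setminus B$, and $u_{E\setminus H}\cdot p_{E\setminus H}<0$.

Choose a member $X$ with $\varphi(X)\ne\varphi(A)$, and a price vector $r$ with $\operatorname{opt}(r)=\{X\}$. Scale $r$ down so that
$$q=(r_H,\;p_{E\setminus H})$$
satisfies $u\cdot q<0$. Since $u_H\neq0$, any small perturbation of $q$ can be obtained from small perturbations of $r$, and of $p$ within $u^\perp$. So we may assume that $\operatorname{opt}(q)=\{C\}$ is a singleton.

By Step 2, $\varphi(C)=\varphi(X)\ne\varphi(A)$. Thus $C$ does not agree with $A$ on $A\triangle B$. Lemma 11 with $T=H$ gives $u=v+w$, where $v_H$ is not a multiple of $u_H$.

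If $\varphi(v)\ne0$, then also $\varphi(w)\neq0$. Both vectors lie in $W$, so $u$ is supported on $H$, a contradiction.

If $\varphi(v)=0$, note that $v_e\in\{0,\alpha\}$ and $v_f\in\{0,\beta\}$, since all entries of $v$ and $w$ lie in $\{0,\pm1\}$. Hence $v\in U_0$ or $w\in U_0$. By Step 1, $v_H=u_H$ or $v_H=0$, again a contradiction.

Steps 1 and 3 together show that $|U_0|=1$. ∎

*Proof of Proposition 9.* Suppose that the support of an exchange vector $u=\chi_A-\chi_B$ contains three resources, no two of them twins. Some member $C$ agrees with neither $A$ nor $B$ on $A\triangle B$, since otherwise all elements of $A\triangle B$ would be twins.

Choose $q$ with $\operatorname{opt}(q)=\{C\}$ and $u\cdot q\ne0$. Interchanging $A$ and $B$ if necessary, assume $u\cdot q<0$. Since $\mathcal S$ is a clutter, $A\setminus B\neq\emptyset$. Lemma 11 with $T=E$ gives $u=v+w$ for exchange vectors $v,w$, both different from $u$.

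At each element of the support of $u$, one of $v,w$ agrees with $u$. So one of them agrees with $u$ on two of the three chosen resources. This contradicts Lemma 12. ∎

## 6. Circuits of delta-matroid polytopes

Theorem 1 concerns circuits, whereas Theorem 2 concerns edges. This section connects the two. An *edge vector* is a difference of two adjacent vertices. Every $0/1$-polytope has the following property:

> **(E)** If vertices $x,y$ differ in coordinate $e$, then some edge at $x$ changes coordinate $e$ and changes only coordinates in which $x$ and $y$ differ.

Indeed, $y-x$ is a nonnegative combination of the edge vectors leaving $x$. No cancellation occurs, because $x$ determines the sign of any change in each coordinate.

Call a $0/1$-polytope *short-edged* if each of its edges changes at most two coordinates. The next fact is standard (see [BC]); we include the proof.

**Lemma 13.** A $0/1$-polytope is short-edged if and only if its vertices are the incidence vectors of a delta-matroid.

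*Proof.* For a short-edged polytope, (E) gives the exchange axiom.

Conversely, suppose that a delta-matroid has adjacent members $X,Y$ with $|X\triangle Y|\ge3$. By reflecting coordinates, assume $X=\emptyset$. Choose real weights $w$ whose only minimizers are $\emptyset$ and $Y$, and choose $e\in Y$ with $|w_e|$ largest. The exchange axiom gives members $\{e,f\}$ and $Y\setminus\{e,f'\}$ with $f,f'\in Y$. Neither is $\emptyset$ or $Y$, so $w(\{e,f\})>0>w(\{e,f'\})$. The first inequality forces $w_e>0$ and the second forces $w_e<0$. ∎

A *step from $v$ toward $w$* in $\mathbb Z^E$ is a vector $s=\pm\chi_f$ with $\|v+s-w\|_1<\|v-w\|_1$. A nonempty set $J\subseteq\mathbb Z^E$ is a *jump system* if the following holds for all $v,w\in J$ and every step $s$ from $v$ toward $w$: either $v+s\in J$, or $v+s+s'\in J$ for some step $s'$ from $v+s$ toward $w$.

The incidence vectors of a delta-matroid form a jump system. We use the theorem of Bouchet and Cunningham [BC] that *the Minkowski sum of two jump systems is a jump system*. The minimal-norm argument below is in the spirit of Lovász [Lov].

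**Lemma 14.** Let $Q$ be a short-edged $0/1$-polytope, let $\gamma$ be a circuit of $Q$, and let $\gamma_e\ne0$. Then $\gamma$ is a nonnegative combination of edge vectors $u$ of $Q$ with $u_e\gamma_e>0$.

*Proof.* Assume $\gamma_e>0$, and let $\Gamma$ be the set of edge vectors with $u_e=1$. If $\chi_e\in\operatorname{cone}\Gamma$, then $\gamma$ is a positive multiple of $\chi_e$ by minimality of its support, and we are done.

Otherwise $\chi_e\notin\Gamma$, and for no $f$ does $\Gamma$ contain both $\chi_e+\chi_f$ and $\chi_e-\chi_f$. After reflecting some coordinates other than $e$, we have
$$\Gamma=\{\chi_e-\chi_f:f\in K\}$$
for some $K\subseteq E\setminus\{e\}$. Put $\ell(v)=v_e+\sum_{f\in K}v_f$. We show that $\ell$ is constant on $Q$.

Let $V$ be the vertex set of $Q$. Then $J=V+(-V)$ is a jump system contained in $\{0,\pm1\}^E$. We claim that
$$\ell(v)\le0\quad\text{for all }v\in J\text{ with }v_e=1.\tag{$*$}$$
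Take a counterexample $v$ with $\|v\|_1$ smallest. By (E), there is $f\in K$ with $v_f=-1$. Since $\ell(v)\ge1$, there is also $h\in K$ with $v_h=1$.

Apply the jump system axiom to $v$, the target $w=\chi_e-\chi_h\in J$, and the step $s=\chi_f$. We obtain $v'\in J$ equal to $v+\chi_f$ or to $v+\chi_f+s'$. A second step $s'$ toward $w$ leaves coordinate $e$ unchanged and moves a nonzero coordinate to zero. Hence $v'_e=1$, $\ell(v')\ge\ell(v)$ and $\|v'\|_1<\|v\|_1$. This contradiction proves $(*)$.

Let $V_1$ and $V_0$ be the sets of vertices with $e$-th coordinate $1$ and $0$. Both are nonempty because $\gamma_e\ne0$. By $(*)$, $\max_{V_1}\ell\le\min_{V_0}\ell$. By (E), every vertex lies on an edge between $V_0$ and $V_1$, and $\ell$ is constant along these edges. So $\ell(V_0)=\ell(V_1)$, and therefore $\ell$ is constant on $Q$.

It follows that $\ell(\gamma)=0$, so $\gamma_f\ne0$ for some $f\in K$. By minimality of its support, $\gamma$ is a positive multiple of $\chi_e-\chi_f\in\Gamma$. ∎

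## 7. Proofs of the characterizations

### Proof of Theorem 2

If the exchange matrix is not SSD, Lemmas 5 and 8 show that (1) and (3) both fail. They also give the last assertion of the theorem.

**(2) ⇒ (1).** Let $F$ be an efficient face for a clutter $\mathcal S\in\mathcal F$. Let $R$ contain one resource from each twin class of $\mathcal S$. On $\operatorname{lin}F$, each coordinate equals a fixed sign times the coordinate of its representative. So projection onto $R$ maps $F$ isomorphically onto a $0/1$-polytope $Q$, and maps circuits to circuits.

The edges of $F$ are efficient, so $Q$ is short-edged by Proposition 9. Suppose that a circuit $\gamma$ of $F$ opposes a vector $z$ at $e$. Apply Lemma 14 at the representative of $e$. It expresses $\gamma$ as a nonnegative combination of exchange vectors $u$ with $u_e\gamma_e>0$, and each of these also opposes $z$.

Thus any conflict among the circuits of the efficient faces of the clutters in $\mathcal F$ yields a conflict among their exchange vectors. By Lemma 5, these circuits form an SSD set, and Theorem 1 applies.

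**(2) ⇒ (3).** Let $x,y$ be nonatomic equilibria, and suppose that $z=\bar x-\bar y\neq0$. Fix $i$, and let $p,q$ be her cost vectors at $x,y$. As in Section 3, we may assume $p,q>0$. The vector $\delta=p-q$ has the same sign as $z$ in every coordinate. Let $K$ be the cone generated by the exchange vectors $u$ with $\delta\cdot u\le0$. We first show that $x_i-y_i\in K$.

Choose $0=s_0<\dots<s_m=1$ such that the face of $P_i$ minimizing $q+s\delta$ is constant on each interval $(s_{j-1},s_j)$. Let $v_j$ be a vertex of that face, and let $F_j$ be the optimal face at $s_j$. Then $v_j$ minimizes $\delta$ over $F_{j-1}$ and maximizes $\delta$ over $F_j$. Considering the edges at $v_j$ in these two faces gives
$$v_j-F_{j-1}\subseteq K,\qquad F_j-v_j\subseteq K.$$
Hence $v_1-y_i$, all the differences $v_{j+1}-v_j$, and $x_i-v_m$ lie in $K$. So does their sum $x_i-y_i$.

If $\delta\cdot u\le0$, then either $u$ opposes $z$ or $u$ vanishes on the support of $z$. Summing over $i$ writes $z$ as a positive combination of exchange vectors of these two kinds. Delete those of the second kind. The sum is unchanged on the support of $z$, so the remaining vectors form a conflict. This contradicts Lemma 5. ∎

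### Proof of Theorem 3

The implication (1) ⇒ (2) is trivial. If (2) holds, then by Lemmas 5 and 8 the exchange matrix has no bad $3\times3$ submatrix, and Proposition 9 gives (3). If (3) holds, the exchange matrix is SSD by Lemma 6, and Theorem 2 gives (1).

If all members have the same size, then every face is efficient. Condition (3) then says exactly that the projection of the polytope onto $R$ is short-edged. The last assertion follows from Lemma 13. ∎

### Proof of Corollary 4

The exchange vectors of a matroid have the form $\chi_e-\chi_f$, by Lemma 13. If all the clutters are matroids, Lemma 6 and Theorem 2 therefore give uniqueness under every embedding.

Conversely, suppose that $\mathcal S_1$ is not a matroid, and that $\mathcal S_2$ and $\mathcal S_3$ each have at least two members. Every exchange vector of a clutter has entries of both signs.

Some exchange vector $u_1$ of $\mathcal S_1$ has at least three nonzero entries. Otherwise, Lemma 10 would show that all members have the same size. All edges would then be efficient, and (E) would give the basis exchange axiom.

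Choose exchange vectors $u_2$ of $\mathcal S_2$ and $u_3$ of $\mathcal S_3$. Negating $u_1$ if necessary, embed the ground sets so that, on three shared resources,
$$u_1=(1,-1,-1),\qquad u_2=(-1,1,0),\qquad u_3=(-1,0,1).$$
Map all other elements, including those of any further players, to private resources. On the shared resources, $3u_1+2u_2+2u_3=(-1,-1,-1)$, so we have a conflict. Lemma 8 gives two equilibria, in which each further player uses a fixed optimal strategy on her private resources. ∎

The number three in Corollary 4 cannot be lowered. Take two players who both have the non-matroid clutter $\{\{a\},\{b,c\}\}$. Under any embedding there are at most two exchange vectors up to sign, and no $\{0,\pm1\}$-matrix of order at most two is bad.

## 8. Classes of games with a unique equilibrium

**Polymatroids and bisubmodular polytopes.** Suppose that every edge of every $P_i$ is parallel to a vector $\chi_e$ or $\chi_e\pm\chi_f$. Then the equilibrium is unique, even for real-valued costs.

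To see this, let $F$ be a face. Form a graph on $E$ by joining $e$ and $f$ whenever $F$ has an edge parallel to $\chi_e\pm\chi_f$. Then $\operatorname{lin}F$ is a direct sum over the components $K$ of this graph. The vectors along a spanning tree of $K$ span a hyperplane $\{v\in\mathbb R^K:\sum_{e\in K}\sigma_ev_e=0\}$ with all $\sigma_e=\pm1$. So each summand is such a hyperplane or is $\mathbb R^K$. All circuits are therefore multiples of $\chi_e$ or $\chi_e\pm\chi_f$, and Lemma 6 and Theorem 1 apply.

Edges of polymatroid base polytopes are parallel to vectors $\chi_e-\chi_f$ [Top]. The uniqueness theorems of [HT] and [H1] are this special case.

**Delta-matroid games.** Suppose that each site $j$ in a finite set can be used in two modes, represented by congestible resources $j^0$ and $j^1$. Player $i$ has an arbitrary delta-matroid $\mathcal D_i$ on the sites, and splits her demand among the sets
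$$\{j^1:j\in X\}\cup\{j^0:j\notin X\},\qquad X\in\mathcal D_i .$$
The equilibrium is unique. This follows from Lemma 13, Lemma 6 with $R$ the set of all $j^1$, and Theorem 2. For example, $\mathcal D_i$ may consist of the vertex sets of the matchings of any graph on the sites [Bou].

The even subsets of three sites give the clutter of the four triangles of $K_4$, in which opposite edges are twins. This clutter is not a matroid. On any set of twin representatives, its exchange vectors include both $\chi_a+\chi_b$ and $\chi_a-\chi_b$, so identifying twins does not turn it into a polymatroid either. Our results are thus strictly more general than the polymatroid theorem, already for nonnegative costs and a common set system.

**Resources involved in few exchanges.** The SSD property is invariant under transposition. By Lemma 6 and Theorem 2, equilibria are therefore unique whenever each resource lies in the support of at most two exchange vectors, counted up to sign. The exchanges themselves may be arbitrarily large. This includes bidirectional rings in which every arc lies on at most two routes, which were treated for nonatomic games in [MP].
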